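\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{bbm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\newcommand{\mg}[1]{\mathcal{M}_{#1}}
\newcommand{\mgbar}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbbm k}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\sC}{\mathsf C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CHb}{\overline{\CH}}
\newcommand{\ev}{\mathrm{even}}
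\newcommand{\odd}{\mathrm{odd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\title{The integral higher Chow groups of $\mgbar{1,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every $n$ we separate the integral motive of the stack of $n$-pointed stable genus one curves into an explicit part and a sum of twists of Chow motives $N_{11},\dots,N_n$. This gives all integral higher Chow groups for $n\leq10$. We show that the first higher Chow group with $2$-adic coefficients is nonzero for $n\geq14$, and that in characteristic zero $N_{12}$ is nonzero although it has no cohomology.
\end{abstract}

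\maketitle

\section{Introduction}

The integral Chow ring of a moduli stack is usually found by cutting the stack into simple strata and reassembling them by excision. What is lost at each step is measured by Bloch's \textit{higher Chow groups} $\CH(-,m)$ \cite{Bl86}. There are two common ways to control the loss. One can show that first higher Chow groups vanish with \textit{$\ell$-adic coefficients} \cite{Lar21}. Or one can add curves with worse singularities, until the top Chern classes of the normal bundles stop being zero-divisors \cite{DLV21}.

Using both ideas, Bishop \cite{Bis24} gave a presentation of $\CH(\mgbar{1,3})$ and proved that $\CH(\mgbar{1,3},1;\Z_\ell)=0$. Battistella and Di Lorenzo computed $\CH(\mgbar{1,n})$ for $n\leq4$ \cite{BDL24}, and then for $n\leq6$ by patching in a stack of Gorenstein curves \cite{BDL25}. Newman \cite{New25} computed the indecomposable first higher Chow groups of $\mg{1,n}$ for $n\leq4$, and notes that those of $\mgbar{1,n}$ vanish for $n\leq4$ and are torsion for $n\leq10$. With rational coefficients, the Chow ring is understood for $n\leq10$ \cite{Bel98} and the even cohomology for all $n$ \cite{Pet14}. From $n=11$ on, the motives of cusp forms appear \cite{CF06}, and the Chow ring over $\mathbb C$ is infinite-dimensional.

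In this paper we treat all $n$ and all $m$ together, with integer coefficients. Let $I_n\subset\CH(\mgbar{1,n})$ be the ideal of classes which are numerically trivial and are killed by a power of the Hodge class $\lambda$, and put
$$
A_n=\CH(\mgbar{1,n})/I_n.
$$
We compute the groups $A^i_n$ for every $n$, and show that they account for all higher Chow groups, apart from the contribution of one new Chow motive for each $n\geq11$.

The answer involves the following numbers. Let $\phi$ be the power series in $x$ with no constant term satisfying $\phi=x+\sum_{r\geq3}(t+\dots+t^{r-2})\phi^r/r!$, and define $c(n,j,b)$ by
$$
\sum_{n,b}c(n,j,b)\,t^b\frac{x^n}{n!}=\sum_{r>j}\binom{r-1}{j}(1+t)^{r-1-j}\frac{\phi^r}{r!}.
$$
For $j\geq1$ and $s\equiv j\pmod 2$ put
$$
w_j(a)=\binom{j-1}{\frac{j-1-a}2},\qquad
h(j,s)=\sum_{\substack{0\leq r\leq s\\ r\equiv j\ (2)}}\bigl(w_j(r+1)-w_j(3r+3)\bigr),
$$
$$
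\Theta(j,s)=(\Z/4)^{u}\oplus(\Z/2)^{h(j,j)-h(j,2-s)-u}\oplus(\Z/3)^{u'}.
$$
Here $u=h(j,s-2)$, except that $u=h(j,0)-2^{j/2-1}$ if $s=2$. The exponent $u'$ is $1$ if $j$ is even and $s\geq4$, and $0$ otherwise. Finally, $\Theta(0,s)$ is $\Z/24$ if $s\geq4$, and $0$ otherwise. We write $M\{b\}=M(b)[2b]$ for a Tate twist.

\begin{theoremA}
There are integral Chow motives $N_{11},N_{12},\dots$ such that, with $\mathbf N_n=\bigoplus_{j\geq10,\,b}N_{j+1}\{b\}^{\oplus c(n,j,b)}$, the following hold for all $n\geq1$.
\begin{enumerate}
\item The ring $A_n$ does not depend on the field $\kk$, and it is generated by $\lambda$ and the classes of boundary strata. We have $A^i_n\otimes\Q=H^{2i}(\mgbar{1,n,\mathbb C},\Q)$, and the torsion subgroup of $A_n^i$ is
$$
\bigoplus_{j,b\geq0}\Theta\bigl(j,2(i-b)-j\bigr)^{\oplus c(n,j,b)}.
$$
If $n\leq13$ then $A_n^i=H^{2i}(\mgbar{1,n,\mathbb C},\Z)$.
\item We have $I_n=\CH(\mathbf N_n)$, and there is a long exact sequence
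$$
\cdots\to\CH^i(\mathbf N_n,m)\to\CH^i(\mgbar{1,n},m)\to\bigoplus_a\CH^{i-a}(\kk,m;A_n^a)\to\cdots.
$$
\item If $n\geq12$ is even, $N_n$ is killed by $4$. In characteristic zero $N_n\neq0$ for all $n\geq11$, although $H^*(N_{12},\Z)=0$.
\end{enumerate}
\end{theoremA}

The ranks in (1) are the Betti numbers found by Getzler \cite{Get98}. Our second theorem extends the vanishing statement of \cite{Bis24} to all odd $m$ in the largest possible range, and shows that it eventually fails even for $m=1$.

\begin{theoremB}
\leavevmode
\begin{enumerate}
\item For $n\leq10$, every smooth $\kk$-scheme $Y$, and all $i$ and $m$,
$$
\CH^i(\mgbar{1,n}\times Y,m)\cong\bigoplus_a\CH^{i-a}(Y,m;A_n^a).
$$
In particular $\CH^i(\mgbar{1,n})=A^i_n$ and $\CH^i(\mgbar{1,n},1)\cong A_n^{i-1}\otimes\kk^*$.
\item For any $\ell$, we have $\CH(\mgbar{1,n},m;\Z_\ell)=0$ for all odd $m$ if and only if $n\leq10$.
\item For all $n\geq14$ we have $\CH^8(\mgbar{1,n},1;\Z_2)\neq0$.
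\end{enumerate}
\end{theoremB}

We do not compute the Chow groups of the motives $N_n$. We also leave open whether $\CH(\mgbar{1,n},1;\Z_\ell)$ vanishes when $11\leq n\leq13$, or when $\ell$ is odd and $n\geq14$.

Following \cite{BDL25}, we enlarge the stack by allowing Gorenstein singularities. We also let the markings collide, and we admit only complete intersections. The enlargement is then smooth for every $n$, and it contains one of Smyth's compactifications \cite{Smy11} as an open subspace with trivial stabilizers. The main work is at the prime $2$, where the answer is governed by covariants of binary cubics in characteristic two. The motive $N_{12}$ is detected by the cusp form of weight $13$ which exists modulo $2$.

\subsection{Assumptions and notation}
The characteristic of $\kk$ is not $2$ or $3$, and $\ell$ is a prime invertible in $\kk$. Chow groups of quotient stacks are those of \cite{EG98}, and cohomology is that of the stack. For a finitely generated group $A$, we write $\CH^i(Y,m;A)$ for the $m$-th homology of $z^i(Y,\bullet)\otimes^LA$. As in \cite{Lar21, Bis24}, the group $\CH(Y,m;\Z_\ell)$ is instead the homology of the derived $\ell$-adic completion of $z^*(Y_{\bar\kk},\bullet)$.

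\section{Patching motives}

We work with Voevodsky's motives with integer coefficients over the prime field, and extend scalars at the end. The motive of a smooth quotient stack is the colimit of the motives of its usual approximations. For a motive $M$ we set $\CH^i(M,m)=\Hom(M[m],\Z\{i\})$, which recovers the higher Chow groups of such a stack. We need homotopy invariance, Gysin triangles, the blow-up formula, and duality for smooth proper algebraic spaces \cite{MVW06, Deg08, KR21}.

A \textit{Chow motive} will be a summand of a sum of twisted motives of smooth proper algebraic spaces. In characteristic zero this is the usual notion, by Chow's lemma and resolution. Duality gives $\Hom(M,M'[1])=0$ for Chow motives $M,M'$.

\begin{definition}
For a graded group $A=\bigoplus_{a\geq0}A^a$ with each $A^a$ finitely generated, let $\TT(A)=\bigoplus_aR\Hom(A^a,\Z)\otimes\Z\{a\}$.
\end{definition}

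For smooth $Y$ we then have
\begin{equation}\label{tate groups}
\CH^i(\TT(A)\otimes M(Y),m)=\bigoplus_a\CH^{i-a}(Y,m;A^a).
\end{equation}
If $A$ and $R$ are free, a morphism $\TT(A)\to\TT(R)$ is the same as a graded homomorphism $R\to A$. When that homomorphism is injective, the fiber is $\TT(A/R)$.

\begin{definition}
A \textit{cell} in a smooth quotient stack $\cG$ is a locally closed substack $[\mathbb A^r/\Gm]$, with a linear action, whose normal bundle has nonzero top Chern class. An open substack has \textit{cellular complement} if it is obtained by removing a closed cell finitely many times.
\end{definition}

The next lemma is a form of the patching lemma of \cite{DLV21}.

\begin{lemma}\label{cells}
Suppose $\cV\subset\cG$ has cellular complement. Then there is a triangle $M(\cV)\to M(\cG)\to\TT(R)$, where $R$ is an iterated extension of the Chow groups of the cells. In singular or $\ell$-adic cohomology we have $H^{\odd}(\cG)=H^{\odd}(\cV)$, and
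$$
0\to R\to H^{\ev}(\cG)\to H^{\ev}(\cV)\to0
$$
is exact (with $R$ tensored with the coefficients).
\end{lemma}

\begin{proof}
By the Gysin triangles, the cone of $M(\cV)\to M(\cG)$ is an iterated extension of motives $\bigoplus_{a\geq c}\Z\{a\}$, and these extensions split. It remains to see that $R$ injects into cohomology. Pushing forward from a closed cell and restricting back is multiplication by a nonzero element of $H^*(B\Gm)$, which is a domain. Now use induction on the number of cells.
\end{proof}

We also need a way to discard Tate motives. For a smooth proper $Y$, let $\CHb(\cV;Y)$ be the cokernel of $\CH(\cV)\otimes\CH(Y)\to\CH(\cV\times Y)$. If it always vanishes we say, as in \cite{CL24}, that $\cV$ has the \textit{CKgP}. The stacks $B\mathrm{GL}_r$ and $B\mu_2$ have the CKgP. The property passes to open substacks, projective bundles and finite unions of locally closed substacks, and in both directions along affine bundles. By excision, removing a closed substack with the CKgP does not change $\CHb$.

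Call a Chow motive $N$ \textit{numerically trivial} if every composite $\Z\{a\}\to N\to\Z\{a\}$ is zero. This holds when $N$ has no even rational cohomology.

\begin{lemma}\label{lifting}
Let $X$ be smooth and proper with $M(X)=\TT(R)\oplus N$, where $R$ is free and $N$ is numerically trivial. Then any direct sum decomposition of the graded functor $\CHb(X;-)$ on Chow motives comes from a decomposition of $N$. Each summand of $N$ is determined up to isomorphism by the corresponding functor. If that functor is killed by an integer $k$, the summand is killed by $k^2$.
\end{lemma}

\begin{proof}
Consider Chow motives modulo the morphisms which factor through finite sums of the $\Z\{a\}$ (compare \cite{TS26}). In this category $N$ represents $\CHb(X;-)$. Between numerically trivial motives, the morphisms we have discarded form an ideal of square zero. So idempotents and isomorphisms lift, and all three claims follow from Yoneda's lemma.
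\end{proof}

\section{Defining two stratifications}

\begin{definition}
Let $\cG_n$ be the stack over $\Z$ of flat proper families of curves with sections $p_1,\dots,p_n$ in the smooth locus, possibly coinciding, such that each geometric fiber
\begin{itemize}
\item is a connected reduced local complete intersection,
\item has trivial dualizing sheaf, and
\item has a marking on every component.
\end{itemize}
Let $\cU_n\subset\cX_n\subset\cG_n$ be the loci of smooth curves and of at worst nodal curves. Let $\cS_n\subset\cG_n$ be the locus where there are at least five distinct marked points.
\end{definition}

Reduced local complete intersection curves are unobstructed and smoothable. So $\cG_n$ is smooth over $\Z$, with irreducible fibers of dimension $n$. It is a quotient stack because $\sum p_a$ is ample.

By Smyth's classification \cite[\S3.1 and Appendix A]{Smy11}, a singular curve in $\cG_n$ is either a polygon of $c\geq1$ rational curves, or the curve $E_r$ made of $r\leq4$ rational curves through an elliptic $r$-fold point. The polygons with a given distribution of the markings form a \textit{polygon stratum}. It is $\Gm^{n-c}$ if $c\geq3$, and it is $[\Gm^{n-c}/\mu_2]$, with $\mu_2$ acting by inversion, if $c\leq2$. We will use the following known facts.

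\begin{theorem}[Lekili--Polishchuk, Smyth]\label{known}
\leavevmode
\begin{enumerate}
\item For $r\leq4$, over $\Z[1/6]$, the locus in $\cG_r$ with distinct markings is $[\mathbb A^{r+1}/\Gm]$. The weights are nonzero, the origin is $E_r$, and the $\Gm$-torsor is that of the Hodge bundle.
\item For $r\geq5$, this locus is an algebraic space over $\Z$. Hence so is $\cS_n$.
\item $\cS_n$ is proper over $\Z[1/6]$.
\end{enumerate}
\end{theorem}

For (1) and (2), see \cite[Theorem A, Proposition 1.1.5, Corollary 1.1.6 and Theorem 1.4.2]{LP19}. Part (3) is the main result of \cite{Smy11}, since for $n\geq5$ we have $\cS_n=\mgbar{1,\mathcal A}(4)$ with $\mathcal A=(1/n,\dots,1/n)$.

\begin{proposition}\label{two stratifications}
Over $\kk$, both $\cS_n$ and $\cX_n$ have cellular complement in $\cG_n$, and each cell has Chow ring $\Z[\lambda]$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a partition of the markings into $r\leq4$ parts. Consider the locus where the markings coincide exactly according to $\Pi$. It is $[\mathbb A^{r+1}/\Gm]$ by Theorem \ref{known}, and its normal bundle has top Chern class $(-\lambda)^{n-r}$. Removing these loci in order of increasing $r$ leaves $\cS_n$.

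Next consider the locus where the curve is $E_r$ and the markings are distributed on the branches according to $\Pi$. The automorphisms of $E_r$ preserving each branch form the group $\mathbb G_a^r\rtimes\Gm$ \cite[\S2.1]{Smy11}, so this locus is $[\mathbb A^{n-r}/\Gm]$. It has the same origin as the previous locus. There $\Gm$ acts on the deformation space with no zero weight, so the top Chern class is again nonzero. Removing these loci in order of decreasing $r$ leaves $\cX_n$.
\end{proof}

\begin{proposition}\label{blowup}
The motive $M(\mgbar{1,n})$ is a direct sum of motives $M(\cX_r)\{b\}$, the multiplicity being the coefficient of $t^bx^n/n!$ in $\phi^r/r!$. On Chow groups this decomposition is $\Z[\lambda]$-linear and respects numerical equivalence. The ring $\CH(\mgbar{1,n})$ is generated by $\CH(\cX_n)$ and the boundary divisors.
\end{proposition}

\begin{proof}
The stack $\cX_n$ is Hassett's $\mgbar{1,\mathcal A}$ \cite{Has03}. Its \textit{diagonals}, the loci where prescribed markings coincide, are copies of the $\cX_r$. \'Etale locally they are arranged like the diagonals in a power of a smooth curve. The reduction map $\mgbar{1,n}\to\cX_n$ is the Fulton--MacPherson blow-up of this arrangement. So the blow-up formula gives the decomposition, with the same multiplicities as for a curve \cite{Li09}. The last claim holds because each diagonal is a retract of $\cX_n$.
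\end{proof}

The following uses plane cubics, as in \cite{Bel98}.

\begin{proposition}\label{ckgp}
We have $\CHb(\cS_n;-)\cong\CHb(\cU_n;-)$, and this functor is zero for $n\leq10$.
\end{proposition}

\begin{proof}
Cells have the CKgP. So do polygon strata, which are open in $(\mathbb P^1)^{n-c}$ or $[(\mathbb P^1)^{n-c}/\mu_2]$. Hence both functors agree with $\CHb(\cG_n;-)$.

The stack $\cU_1$ is open in $[\mathbb A^2/\Gm]$. Let $2\leq n\leq10$. The line bundle $\mathcal L=\mathcal O(2p_1+p_n)$ identifies $\cU_n$ with the stack of smooth plane cubics with points $p_1,\dots,p_{n-1}$, modulo $\mathrm{PGL}_3$. Remove the loci where two of these points coincide and, if $n=10$, the locus $\mathcal O(p_1+\dots+p_9)\cong\mathcal L^3$. Each of these is a copy of $\cU_{n-1}$, and has the CKgP by induction.

On what remains, $H^1(\mathcal L^3(-p_1-\dots-p_{n-1}))=0$, so the points impose independent conditions on cubics. It is therefore open in a projective bundle over an open substack of
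$$
[(\mathbb P^2)^{n-1}/\mathrm{PGL}_3]=[(\mathbb P^2)^{n-2}/(\mathbb G_a^2\rtimes\mathrm{GL}_2)].
$$
This is an iterated projective bundle over $B(\mathbb G_a^2\rtimes\mathrm{GL}_2)$, so it has the CKgP.
\end{proof}

The stack $\cU_n$ is the $(n-1)$-st power of the universal elliptic curve, with origin $p_1$. For $2\leq a\leq n$, let $\pi_a$ forget $p_a$, and let $\sigma_a$ be the section $p_a=p_1$. Since $\sigma_a^*\sigma_{a*}=-\lambda$, the operators
$$
\epsilon_a=\pi_a^*\sigma_a^*,\qquad\epsilon_a'=(\sigma_{a*}+\lambda\pi_a^*)\pi_{a*}
$$
are orthogonal idempotents. Those with different indices commute.

\begin{definition}
A \textit{summand of type $(j,b)$} is the image of a product which uses $1-\epsilon_a-\epsilon_a'$ for $j$ indices, $\epsilon'_a$ for $b$ indices, and $\epsilon_a$ for the rest.
\end{definition}

There are $\binom{n-1}j\binom{n-1-j}b$ such summands. Each is isomorphic to the summand of type $(j,0)$ for $\cU_{j+1}$, with codimension raised by $b$.

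The same formulas decompose $H^*(\cX_n)$. Indeed, $\cX_n\to\cX_{n-1}$ is the universal curve. Moreover $\pi_{a*}$ commutes with $\pi_{a'}^*$ for $a\neq a'$, because $\cX_n\to\cX_{n-1}\times_{\cX_{n-2}}\cX_{n-1}$ is proper and birational.

\section{Covariants of binary cubics}

Let $\Gamma=\SL_2(\Z)$, with center $G=\{\pm1\}$, act on $V=\Z e\oplus\Z f$. Let $T$ fix $e$ and send $f$ to $f+e$, and let $S$ send $(e,f)$ to $(f,-e)$. Give $e$ weight $-1$ and $f$ weight $1$. Let $W_s\subset V^{\otimes j}$ be spanned by the monomials of weight at most $s$. A bar denotes reduction modulo $2$, where $\Gamma$ acts through $\SL_2(\F_2)=S_3$. From now on $s\equiv j\pmod2$, and we put
$$
F_s=\bar W_s\cap(\bar V^{\otimes j})^\Gamma.
$$
Let $\tau$ be the unique nonzero $\Gamma$-invariant in $\bar V^{\otimes3}$.

Over any ring, the invariants of the group scheme $\SL_2$ in $V^{\otimes j}$ are spanned by the permutations of powers of $\alpha=e\otimes f-f\otimes e$ \cite{DP76}. So the $\SL_2$-maps between tensor powers are generated by permutations, insertions of $\alpha$, and contractions.

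\begin{lemma}\label{covariants}
Let $j\geq1$. Then:
\begin{enumerate}
\item $(T-1)\bar W_s=\bar W_{s-2}^T$, and $\dim\bar W_s^T/\bar W_{s-2}^T=w_j(s+1)$;
\item $\dim F_s=h(j,s)$;
\item for $s\geq0$, $F_s$ is spanned by $F_{s-2}$ and the images of $\tau^{\otimes s}$ under $\SL_2$-maps $\bar V^{\otimes3s}\to\bar V^{\otimes j}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1)]
Modulo $2$, the operator $T-1$ is a differential which lowers the filtration by $2$. Its associated graded is the $j$-th tensor power of the acyclic complex $f\mapsto e$. This complex is acyclic, and its cycles of weight $s$ correspond to the vectors of weight $s+1$ in $\bar V^{\otimes(j-1)}$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
Let $\nabla_a=\Sym^a\bar V$, and write $(1)$ for the Frobenius twist. Multiplication gives an isomorphism
\begin{equation}\label{steinberg}
\bar V\otimes\nabla_b^{(1)}\cong\nabla_{2b+1}.
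\end{equation}
So the space of cubics $D=\nabla_3=\bar V\otimes\bar V^{(1)}$ is a self-dual space of $2\times2$ matrices. Let $\delta$ be the determinant, and let $c_0=e^2f+ef^2$. The orbit map of $c_0$ is a Lang map, and identifies $\SL_2/\SL_2(\F_2)$ with $\{\delta=1\}$. Hence $\Gamma$-invariant vectors $v$ correspond to equivariant maps $\Phi:\{\delta\neq0\}\to\bar V^{\otimes j}$, homogeneous of degree $s$, by $v=\Phi(c_0)$. The condition $s\equiv j$ makes this compatible with the central $\mu_2$.

The orbit of $e^2f$ is dense in the divisor $\{\delta=0\}$. So $\Phi$ is a polynomial if and only if
$$
\Phi(e^2f+z^2ef^2)=\sum_az^{s+a}v_a
$$
is regular at $z=0$, where $v_a$ is the component of weight $a$. As $v$ is $S$-invariant, this says that $v\in F_s$. Thus $F_s=0$ for $s<0$, and
$$
F_s=(\bar V^{\otimes j}\otimes\Sym^sD^*)^{\SL_2},
$$
with $F_{s-2}$ included by multiplication by $\delta$. The quotient of $\Sym^sD^*$ by the multiples of $\delta$ is $\nabla_s\otimes\nabla_s^{(1)}$.

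Modules with a good filtration are closed under tensor products and have no higher cohomology. The dimension of their invariants can be computed from the character, as in characteristic zero \cite[II.4]{Jan03}. By \eqref{steinberg}, every $\bar V^{\otimes j}\otimes\nabla_a\otimes\nabla_b^{(1)}$ with $j\geq1$ has a good filtration. Therefore
$$
F_s/F_{s-2}=(\bar V^{\otimes(j-1)}\otimes\nabla_s\otimes\nabla_{2s+1})^{\SL_2}.
$$
By the Clebsch--Gordan rule this has dimension $w_j(s+1)-w_j(3s+3)$, which proves (2).

The kernel of $\bar V^{\otimes s}\to\nabla_s$ has a good filtration. So the kernel of $(D^*)^{\otimes s}\to\nabla_s\otimes\nabla_s^{(1)}$ is filtered by modules $\nabla_a\otimes\nabla_b^{(1)}$. It follows that $F_s/F_{s-2}$ is spanned by the values at $c_0^{\otimes s}$ of $\SL_2$-maps $D^{\otimes s}\to\bar V^{\otimes j}$. Finally, the symmetric tensors split the projection $\bar V^{\otimes3}\to D$, and this splitting sends $c_0$ to $\tau$. This proves (3).
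\end{proof}

Recall that $H^*(\Gamma,\Z)=\Z[\lambda]/(12\lambda)$. For $s\geq1$ we identify $H^s(G,V^{\otimes j})$ with $\bar V^{\otimes j}$. In degrees of the other parity, the cohomology of $G$ vanishes.

\begin{lemma}\label{group cohomology}
Let $j,s\geq1$. Restriction to $G$ maps $H^s(\Gamma,V^{\otimes j})$ onto $(\bar V^{\otimes j})^\Gamma$. The kernel is zero for odd $j$. For even $j$ it is $\Z/3$, generated by a multiple of $\lambda^{s/2}\alpha^{\otimes j/2}$. The group $H^{s+1}(\Gamma,V^{\otimes j})$ injects into $\Hom(\Gamma(2)/G,\bar V^{\otimes j})$.
\end{lemma}

\begin{proof}
Use the Hochschild--Serre spectral sequence for $G\subset\Gamma$. In degrees at least $2$, the cohomology of $\Gamma/G=\Z/2*\Z/3$ is the sum of the cohomologies of the two factors. The first factor contributes nothing, since $S$ permutes the monomials freely up to sign.

The second factor contributes only through $H^0(G,V^{\otimes j})$, so only for even $j$. Locally at $3$, the module $V^{\otimes2}$ is the sum of $\Z\alpha$ and a free $\Z[\Z/3]$-module. So the contribution is the stated $\Z/3$.

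What remains is $H^0(\Gamma/G,\bar V^{\otimes j})$ in degree $s$, and $H^1(\Gamma/G,\bar V^{\otimes j})$ in degree $s+1$. The last group restricts injectively to $\Gamma(2)/G$, because $\bar V$, and hence $\bar V^{\otimes j}$, is a projective $\F_2[S_3]$-module.
\end{proof}

\section{Computing $H^*(\cX_n)$}

In this section we work over $\mathbb C$ with integer coefficients. Put $d=n-1$, and drop the index $n$. A class is \textit{tautological} if it is a $\Z[\lambda]$-combination of diagonals and of their intersections with closures of polygon strata.

The summand of type $(j,b)$ of $H^k(\cU)$ is $H^{k-2b-j}(\Gamma,V^{\otimes j})$, where $V$ is the first cohomology of an elliptic curve $E$. When working in degree $2i$ or $2i+1$, we always put
$$
q=n-i,\qquad s=2(i-b)-j.
$$

Write $\cZ=\cX\setminus\cU=[Z/G]$, where $Z$ parametrizes polygons with an orientation. Near $\cZ$, the stack $\cX$ is the quotient by $G$ of Mumford's toric degeneration \cite{Mum72} of $E^d$, for the triangulation of $\mathbb R^n/\mathbb R$ by the hyperplanes $x_a-x_{a'}\in\Z$. The central fiber $Z$ is a reduced normal crossings divisor. Its strata are tori, whose normalized closures are smooth projective toric varieties.

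Let $L\to Z$ be the boundary of the real oriented blow-up along $Z$. It fibers over the circle, with fiber $P\cong E^d$ and monodromy $T$. The compact torus $K=(S^1)^d$ acts by translations on everything, and $P/K=Z/K=:B$. So we have $G$-maps
$$
P\to L\to Z\to B.
$$
Here $P\to B$ is the $d$-th power of $E\to E/S^1$, and $e\in V$ is pulled back from $E/S^1$.

We filter all three spaces by the Leray filtration over $B$, as is done in tropical homology \cite{IKMZ19}.

\begin{definition}
For $\mu:Q\to B$, let $\sC Q$, $\sC_{\geq q}Q$ and $\sC_{<q}Q$ be the duals of the complexes of $G$-modules obtained by applying $R\Gamma(B,-)$ to $R\mu_*\Z$, $\tau_{\geq q}R\mu_*\Z$ and $\tau_{<q}R\mu_*\Z$. They form a triangle $\sC_{\geq q}Q\to\sC Q\to\sC_{<q}Q$. We write $\HH_k(-)$ for the hypercohomology $\HH^{-k}(G,-)$.
\end{definition}

Thus $\HH_k(\sC Q)$ is equivariant Borel--Moore homology. In particular,
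$$
\HH_k(\sC Z)=H_{\cZ}^{2n-k}(\cX),\qquad\HH_k(\sC P)=H^{2d-k}([P/G]).
$$
The space $P$ is a product of circles, on each of which $G$ acts by a reflection. So $\sC P$ splits as a sum of shifted characters, $\sC P\cong\sC_{\geq q}P\oplus\sC_{<q}P$, and $\HH_{\odd}(\sC P)=0$. By Poincar\'e duality, $\sC_{\geq q}P$ corresponds to the classes of degree at most $d-q$ along the fibers of $P\to B$. On a summand of type $(j,b)$, with $q$ and $s$ as above, this gives
\begin{equation}\label{dictionary}
\sC_{\geq q-r}P\ \longleftrightarrow\ W_{s-2+2r}\subset V^{\otimes j}.
\end{equation}

\begin{lemma}\label{local}
For every integer $q$:
\begin{enumerate}
\item the image of $\HH_{2q}(\sC_{\geq q}Z)$ in $H^*(\cX)$ is tautological;
\item $\HH_{2q-1}(\sC_{\geq q}Z)=0$;
\item the image of $\HH_{2q+1}(\sC_{\geq q}Z)$ in $\HH_{2q+1}(\sC Z)$ comes from the union of the strata of dimension at most $q+1$ with at least three nodes;
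\item $\HH_k(\sC_{<q}L)\to\HH_k(\sC_{<q}Z)$ is bijective for $k\geq2q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1)--(3)]
Build up $Z$ through closed subsets, one $G$-orbit of strata at a time. A stratum $O=(\mathbb C^*)^p$ contributes to $\sC_{\geq q}Z$ its Borel--Moore homology in degrees $p+q,\dots,2p$. In particular, $\sC_{\geq q}Z$ has no homology below degree $2q$.

Suppose $G$ moves $O$, so that there are at least three nodes. Then $O$ contributes nothing to $\HH_{2q-1}$. It contributes to $\HH_{2q}$ only if $p=q$, through its fundamental class, and to $\HH_{2q+1}$ only if $p=q+1$.

Otherwise $G$ acts on $O$ by inversion. Then $R\Gamma(O)$ is a tensor power of $\Z\oplus\Z^-[-1]$, where $\Z^-$ is the sign character, so $O$ contributes nothing in odd degrees. The class of $1\in\mathbb C^*$ restricts to $\lambda$ at $1$ and to $0$ at $-1$, so it generates $H^1(G,\Z^-)$. Hence the contribution of $O$ to $\HH_{2q}$ is generated by the classes $\lambda^{q'-q}[O']$, where $O'$ is a coordinate subtorus of dimension $q'\geq q$. The closure of $O'$ is cut out by a diagonal, so its class is tautological.

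In both cases, the image in $B$ of a toric subvariety of dimension $q'$ has real dimension $q'$. So its $\sC_{<q'}$ has no homology in degrees $\geq2q'$, and its class lifts to $\sC_{\geq q'}$. The three claims now follow from the long exact sequences.
\end{proof}

\begin{proof}[Proof of (4)]
Over a point of $Z$ with $c$ branches, $L$ is a torus $(S^1)^c$. So $R^r\mu_{Z*}\Z\to R^r\mu_{L*}\Z$ is injective. Filter the cokernel by the number $a\geq1$ of branch directions which occur. The graded pieces are sums of sheaves $R^{r-a}\mu_{X*}\Z$, where $X$ is the normalized closure of a stratum with $a$ branches.

Such an $X$ is paved by torus-stable affine spaces. For $\mathbb C^k\to\mathbb R_{\geq0}^k$, the group $H^p_c(R^{r'}\mu_*\Z)$ vanishes unless $p=r'=k$; this is clear for $k=1$, and follows in general by K\"unneth. Hence $H^p(B,R^{r-a}\mu_{X*}\Z)=0$ for $p\neq r-a$. Taking all $r<q$, we find that the cone of $\sC_{<q}L\to\sC_{<q}Z$ has homology only in degrees at most $2q-2$. The same is then true of its $\HH_*$.
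\end{proof}

\begin{lemma}\label{boundary}
\leavevmode
\begin{enumerate}
\item The groups $H^{2i}_{\cZ}(\cX)$ and $\HH_{2q}(\sC_{\geq q}Z)$ have the same image in $H^{2i}(\cX)$.
\item The group $H_{\cZ}^{2i+1}(\cX)$ is the sum of the groups $(\bar V^{\otimes j})^T/\bar W_s^T$ over the summands with $s\geq1$. The boundary map from $H^{2i}(\cU)$ is induced by restriction to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact sequences $0\to R^{r-1}\mu_{P*}\Z\to R^r\mu_{L*}\Z\to R^r\mu_{P*}\Z\to0$ allow us to truncate the Wang triangle to
$$
\sC_{<q-1}P\xrightarrow{\ T-1\ }\sC_{<q}P\longrightarrow\sC_{<q}L.
$$
Since $\HH_{\odd}(\sC P)=0$, Lemma \ref{local}(4) shows that $\HH_{2q}(\sC P)$ maps onto $\HH_{2q}(\sC_{<q}Z)$. So for (1) it suffices to consider classes pushed forward from $[P/G]$.

These lie in the groups $H^{s-2}(G,V^{\otimes j})$ with $s\geq2$, and in that case $V^{\otimes j}=W_{s-2}+SW_{s-2}$. The pushforward to $\cX$ is invariant under the monodromy $S$, and $W_{s-2}$ comes from $\sC_{\geq q}P$ by \eqref{dictionary}. This proves (1).

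By parts (2) and (4) of Lemma \ref{local}, the group $H_{\cZ}^{2i+1}(\cX)=\HH_{2q-1}(\sC Z)$ injects into $\HH_{2q-1}(\sC_{<q}L)$. By the triangle, the latter is the sum of the kernels of
$$
T-1:H^s(G,V^{\otimes j}/W_s)\to H^s(G,V^{\otimes j}/W_{s-2}).
$$
For $s=0$ the kernel is zero, because the lowering operator of $\mathfrak{sl}_2$ is injective on positive weights. For $s\geq1$ it is $(\bar V^{\otimes j})^T/\bar W_s^T$, by Lemma \ref{covariants}(1). All of it comes from $\HH_{2q-1}(\sC L)=H^{2i}([P/G])^T$, and the boundary map factors through this group. This proves (2).
\end{proof}

The first part of the next proposition is an integral form of a theorem of Petersen \cite{Pet14}.

\begin{proposition}\label{cohomology}
\leavevmode
\begin{enumerate}
\item Every class in $H^{\ev}(\cX_n)$ is tautological. For $j\geq1$, restriction to $G$ (followed by reduction modulo $2$ if $s=0$) maps a summand of $H^{2i}(\cX_n)$ onto $F_s$.
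\item The torsion subgroup of $H^{2i+1}(\cX_n)$ is the sum, over the summands with $j,s\geq1$, of the $\F_2$-vector spaces
$$
\frac{(\bar V^{\otimes j})^T}{\bar W_s^T+(\bar V^{\otimes j})^\Gamma},\qquad\text{of dimension}\quad\sum_{\substack{r>s\\ r\equiv j\ (2)}}w_j(3r+3).
$$
In particular, $H^{\odd}(\cX_n)$ is torsion-free if and only if $n\leq13$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
The tautological classes on the stacks $\cU_n$ are stable under products, and under pushforward and pullback along projections and diagonals. So they are stable under our projectors. They are also stable under all $\SL_2$-maps, since $\pm\alpha$ is a component of the diagonal $p_2=p_3$.

We claim that $\tau$ is the restriction of a tautological class. Let $\xi$ generate $H^1(G,\F_2)$, and lift $e,f$ to classes in $H^1([E/G],\F_2)$ vanishing at the origin. Restricting to the fixed points shows that $e^2=\xi e$. So the integral of $e\otimes e\otimes f$ over the small diagonal of $E^3$ is $\xi\neq0$. The self-adjoint projector of type $(3,0)$ fixes $e\otimes e\otimes f$. Hence the corresponding component of the small diagonal, which lies in $H^1(\Gamma,V^{\otimes3})$, restricts to $\tau$.

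By Lemma \ref{covariants}(3), every element of $F_s$ is now the restriction of a tautological class. Conversely, by Lemma \ref{boundary}(2), the components of any $x\in H^{2i}(\cX)$ with $s\geq1$ restrict into $F_s$. The kernel of restriction is tautological by Lemma \ref{group cohomology}, and so are the components with $s=0$ or $j=0$. Thus $x|_{\cU}$ is tautological. We conclude by Lemmas \ref{boundary}(1) and \ref{local}(1).
\end{proof}

For the rest of the section we need the fixed locus of $G$ in $\cX$. It is smooth, and is the closure of the $2$-torsion of $\cU$. Its components correspond to the $\Gamma$-orbits on $P^G$. An orbit of size $1$, $3$ or $6$ gives the modular curve $\mathbb P(4,6)$, $\mathbb P(2,4)$ or $\mathbb P(2,2)$.

\begin{proof}[Proof of (2)]
By Lemmas \ref{boundary}(2) and \ref{group cohomology}, the displayed groups make up the image of $H_{\cZ}^{2i+1}(\cX)$. Their dimensions follow from Lemma \ref{covariants}, by filtering by weight. Since $r\geq3$, the first nonzero term is $w_{13}(12)=1$.

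It remains to show that a torsion class $x\in H^{2i+1}(\cX)$ vanishes on $\cU$. Its components there lie in the groups $H^{s+1}(\Gamma,V^{\otimes j})$, which are zero for $s<0$.

First consider $s\geq1$. Restricting $x$ to level two gives a homomorphism $\Gamma(2)/G\to H^{2i}([P/G])$. The components of the fixed locus have no odd cohomology, so its values vanish at every point of $P^G$. As $H^*([P/G],\F_2)$ is free over $\F_2[\xi]$, the localization theorem shows that these values are zero modulo $2$. By Lemma \ref{group cohomology}, the components with $s\geq1$ vanish.

Now consider $s=0$. Write $x$ as the Bockstein of $y\in H^{2i}(\cX,\Q/\Z)$, and let $v\in(V^{\otimes j}\otimes\Q/\Z)^\Gamma$ be the corresponding component of $y$. The class $y|_P$ comes from $Z$, and $\sC_{\geq i+1}Z$ has no homology in degree $2i$. So $y|_P$ annihilates $\sC_{\geq i+1}P$, which says that $v$ has no positive weights. By $S$-invariance, $v$ has weight zero.

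Separating weights in $Tv=v$ shows that $v$ is fixed by the whole unipotent group scheme containing $T$. Conjugating by $S$, we see that it is fixed by $\SL_2$. Hence $v$ lifts to a rational invariant, and its Bockstein is zero.
\end{proof}

For large $r$, multiplication by $\lambda$ identifies the finite groups $H^{2r}(\cX)$. Call this group $H_\infty$. Multiplying by a power of $\lambda$ gives maps $H^{2i}(\cX)\to H_\infty$.

\begin{proposition}\label{torsion}
The image of $H^{2i}(\cX_n)_{\mathrm{tors}}$ in $H_\infty$ is isomorphic to the sum of the groups $\Theta(j,s)$ over all summands.
\end{proposition}

\begin{proof}
The unit circle bundle of the Hodge bundle is a closed oriented manifold of dimension $2n+1$, with quotient stack $\cX$. Poincar\'e duality and the Tate sequence for $S^1$ \cite{GM95} give a $\lambda$-linear long exact sequence
$$
H^k(\cX)\to(H^*(\cX)[\lambda^{-1}])^k\to H_{2n-k-1}(\cX)\to H^{k+1}(\cX).
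$$
Taking $k\ll0$ gives $H_\infty\cong H_{2r-1}(\cX)$ for $r\gg0$. So the cokernel of $H^{2n-2i}\to H_\infty$ is the image of $\lambda^{r-i}:H_{2r-1}\to H_{2i-1}$. That image is Pontryagin dual to the group we want.

Replacing $(i,b)$ by $(n-i,d-j-b)$ replaces $s$ by $2-s$. So it suffices to show that on each summand the cokernel of $H^{2i}\to H_\infty$ is $\Theta(j,2-s)$. For $j=0$ this follows from $H^*(\mgbar{1,1})=\Z[\lambda]/(24\lambda^2)$, so let $j\geq1$.

As $2\lambda=0$ on $\cZ$, the odd part of $H_\infty$ can be computed on $\cU$. By Lemma \ref{group cohomology} it is zero for odd $j$. For even $j$ it is $\Z/3$, and is in the image exactly when $s\geq0$.

The $2$-part of $H_\infty$ can be computed on the fixed locus. It has a $\Z/8$ for each of the $2^d$ orbits of size $1$ or $3$, and a $\Z/4$ for each free orbit. The $2^d$ summands with $j=0$ account for all the copies of $\Z/8$. So the $2$-part $M$ of our summand is a free $\Z/4$-module.

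Looking at one orbit at a time, we see that restriction to $[P/G]$ and pushforward from $[P/G]$ give isomorphisms
$$
M/2M\cong(\bar V^{\otimes j})^{S_3},\qquad(\bar V^{\otimes j})_{S_3}\cong2M.
$$
Under them, multiplication by $2$ is the inverse of the norm map $\Nm$. In particular $M$ has rank $h(j,j)$.

Let $J\subset M$ be the image of $H^{2i}$. Its reduction modulo $2$ is $F_s$, by Proposition \ref{cohomology}(1). So
$$
M/J\cong(\Z/4)^u\oplus(\Z/2)^{h(j,j)-h(j,s)-u},\qquad u=\dim2M/(J\cap2M),
$$
and it remains to find $u$.

We claim that the image of $H^{2i}_{\cZ}(\cX)$ in $M$ is the image of $\bar W_{s-2}$ in $2M$. By Lemma \ref{boundary}(1) we may use $\HH_{2q}(\sC_{\geq q}Z)$ instead. This group maps onto its localization at $\lambda$, which is Tate cohomology, because the complex has no homology below degree $2q$. Tate cohomology only sees the fibers over $B^G$. On those fibers $P\to Z$ is a split surjection of tori, so $\sC_{\geq q}P\to\sC_{\geq q}Z$ is surjective on Tate cohomology. The claim now follows from \eqref{dictionary}.

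The quotient of $2M$ by this image is dual to the space of invariants in $\bar W_{s-2}^\perp=\bar W_{-s}$, which is $F_{-s}$. If $s>0$ this is zero, and if $s<0$ the whole summand is supported on $\cZ$. Either way $u=h(j,-s)$.

If $s=0$, then $J\cap2M$ is generated by $\bar W_{-2}$ and $\Nm^{-1}F_0$. So we must subtract from $h(j,0)$ the rank of the form $\langle\Nm^{-1}x,y\rangle$ on $F_0=\Hom_{\SL_2}(\bar V,\bar V^{\otimes(j-1)})$. Since $\Nm(e\otimes f)=\alpha$, this form is $y^*\circ x\in\F_2$. Its rank is therefore the multiplicity of $\bar V$ as a direct summand of $\bar V^{\otimes(j-1)}$.

Now $\bar V^{\otimes3}=D\oplus\bar V^{\oplus2}$. No tensor multiple of $D$ has $\bar V$ as a summand, because $D$ is projective over the second Frobenius kernel and $\bar V$ is not \cite[II.10.2]{Jan03}. So the rank is $2^{j/2-1}$, as required.
\end{proof}

\section{Computing $\CH(\mgbar{1,n},m)$}

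By Proposition \ref{cohomology}(1), and Lemma \ref{cells} applied to both stratifications, $H^{\ev}(\cS_{n,\mathbb C},\Z)$ is spanned by cycles defined over $\Q$. Since $\cS_n$ is a smooth proper algebraic space, the intersection pairing is unimodular modulo torsion. Choose cycles $x_k$ and $y_k$ giving dual bases, and specialize them to characteristic $p\geq5$. The projector $\sum x_k\times y_k$ gives, over each prime field,
$$
M(\cS_n)=\TT(R')\oplus N(\cS_n),
$$
where $R'$ is free and $N(\cS_n)$ has no even rational cohomology. So Lemma \ref{lifting} applies.

\begin{definition}
Let $N_n$ be the summand of $N(\cS_n)$ corresponding to the summand of type $(n-1,0)$ of $\CHb(\cU_n;-)\cong\CHb(\cS_n;-)$.
\end{definition}

By Lemma \ref{lifting} and Proposition \ref{ckgp}, we have $N_n=0$ for $n\leq10$, and
\begin{equation}\label{cuspidal}
N(\cS_n)\cong\bigoplus_{j,b}N_{j+1}\{b\}^{\oplus\binom{n-1}j\binom{n-1-j}b}.
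\end{equation}

\begin{proposition}\label{light}
Let $N=N(\cS_n)$. There is a triangle
$$
\TT(A)\to M(\cX_n)\to N
$$
and an exact sequence $0\to\CH(N)\to\CH(\cX_n)\to A\to0$ such that:
\begin{enumerate}
\item $\CH(N)$ consists of the numerically trivial classes killed by a power of $\lambda$;
\item the ring $A$ does not depend on $\kk$, and is the quotient of $H^{\ev}(\cX_{n,\mathbb C},\Z)$ by the torsion classes killed by a power of $\lambda$;
\item for $n\leq13$, $H^*(\cS_{n,\mathbb C},\Z)$ is torsion-free and $A=H^{\ev}(\cX_{n,\mathbb C},\Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The triangle of Lemma \ref{cells} for $\cS_n$ splits, since $M(\cS_n)$ is a Chow motive. So $M(\cG_n)=\TT(\tilde A)\oplus N$ with $\tilde A$ free. The cycle map from $\CH(\cG_n)$ to rational $\ell$-adic cohomology has kernel $\CH(N)$ and image $\tilde A$. Thus $\CH(N)$ is an ideal and $\tilde A$ is a ring.

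Now apply Lemma \ref{cells} to $\cX_n$. We find that $M(\cX_n)$ is the fiber of a map $\TT(\tilde A)\oplus N\to\TT(R)$, where $R$ is a free $\Z[\lambda]$-module which injects into $\tilde A$. Put $A=\tilde A/R$. The octahedral axiom gives the triangle. Excision gives $\CH(\cX_n)=(\tilde A\oplus\CH(N))/R$, and hence the exact sequence.

Both $\tilde A$ and $R$ are spanned by cycles specialized from characteristic zero. The cohomology of $\cG_n$ does not depend on $\kk$, by Lemma \ref{cells} and smooth proper base change for $\cS_n$. So $A$ does not depend on $\kk$.

Classes in $\CH(N)$ are numerically trivial. They are killed by a power of $\lambda$, because $\CH^i(N)=0$ for $i>n$. Conversely, a numerically trivial class is torsion in $A$, since $A\otimes\Q_\ell$ is the whole even cohomology. So suppose that $x\in\tilde A$ has $kx=r_1$ and $\lambda^ax=r_2$, with $k\neq0$ and $r_1,r_2\in R$. Then $\lambda^ar_1=kr_2$, so $r_1\in kR$ by freeness. As $\tilde A$ is torsion-free, $x\in R$. This proves (1).

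The same argument applies to $H^{\ev}(\cX_n)=(\tilde A\oplus H^{\ev}(N))/R$, where $H^{\ev}(N)$ is the torsion ideal of $H^{\ev}(\cG_n)$. This proves (2).

If $n\leq13$, then $H^{\odd}(\cS_n)=H^{\odd}(\cX_n)$ is torsion-free by Proposition \ref{cohomology}(2). By Poincar\'e duality, so is $H^{\ev}(\cS_n)$. Hence $H^{\ev}(N)=0$, which proves (3).
\end{proof}

To see that $N_n\neq0$ we use differential forms in positive characteristic, following the method of Koll\'ar and Totaro \cite{Tot16}. For $n\geq5$, recall that $\mg{1,n}$ is a scheme over $\Z$.

\begin{lemma}\label{generic point}
Let $n\geq11$, let $\kk$ have characteristic zero, and let $\mathbb K=\kk(\mg{1,n})$. For every dense open $M^\circ\subset\mg{1,n,\Q}$, the generic point $\eta$ is nonzero in $\CH_0(M^\circ_{\mathbb K})$.
\end{lemma}

\begin{proof}
By spreading out, we may assume that $\kk$ is a number field. Extend $M^\circ$ over $\Z$ by removing the closure of its complement. Now specialize at a prime over $2$ \cite[\S20.3]{Ful98}, using the local ring of $M^\circ$ at the generic point of the special fiber. This sends $\eta$ to $\eta$. So it suffices to prove the same statement over a finite field $\F$ of characteristic two. All differentials below are taken over $\F$.

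\smallskip
\textit{Step 1: a form on $\cG_n$.} The locus of irreducible curves in $\cX_n$ is a fiber power of the smooth locus of the universal curve over $\mgbar{1,1}$. By the Kodaira--Spencer isomorphism \cite[10.13]{KM85}, its canonical bundle is the $(n-11)$-th power of the Hodge bundle. The Hasse invariant is a nonzero section of the Hodge bundle, so its $(n-11)$-th power is a nonzero $n$-form $\Omega$.

The complement of this locus in $\cG_n$ consists of the $c$-gons with $c\geq2$, in codimension $c$, and the curves $E_r$, in codimension $r+1$. So $\Omega$ extends compatibly to all smooth charts of $\cG_n$. It can then be pulled back along any map from a scheme to $\cG_n$, by lifting the map \'etale locally to a chart.

We claim that $x^*\Omega=0$ for every field-valued point $x$ of $\cG_n$ outside $M^\circ$. If two markings coincide, then $x$ factors through $\cG_{n-1}$. This stack is smooth and generically a scheme of dimension $n-1$, so $\Omega$ vanishes on it. Otherwise $x$ factors through a non-generic point of the algebraic space $\cS_n$. The residue field there has transcendence degree less than $n$, and carries no $n$-forms.

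\smallskip
\textit{Step 2: limits exist without base change.} Let $\mathcal O$ be an excellent discrete valuation ring. We claim that any point of $\mg{1,n}$ over its fraction field extends to an $\mathcal O$-point of $\cG_n$.

The minimal regular model has trivial dualizing sheaf \cite[\S\S9.3--9.4]{Liu02}. So every nonzero effective divisor $C$ supported on the unmarked components of the special fiber has $\chi(\mathcal O_C)=-C^2/2>0$. By \cite[Theorem 27.1 and \S24]{Lip69}, these components can be contracted to rational double points, which are hypersurface singularities.

The resulting model is a local complete intersection with trivial dualizing sheaf. Every component of its special fiber contains a smooth rational marked point. Being also Cohen--Macaulay, that fiber is geometrically reduced. This proves the claim.

\smallskip
\textit{Step 3: an invariant of zero-cycles.} For a closed point $x$ of $M^\circ_{\mathbb K}$, put
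$$
\theta(x)=\Tr_{\mathbb K(x)/\mathbb K}(x^*\Omega)\in\Omega^n_{\mathbb K}.
$$
Let $C\subset M^\circ_{\mathbb K}$ be a closed integral curve, $\bar C$ its regular proper model, and $g$ a nonzero rational function on $C$. By Steps 1 and 2, the pullback of $\Omega$ is regular at every point of $\bar C$. The residue theorem for $\Omega\wedge dg/g$ \cite[\S\S16--17]{Kun86} therefore reads
$$
\sum_{x\in\bar C}\operatorname{ord}_x(g)\Tr_{\mathbb K(x)/\mathbb K}(x^*\Omega)=0.
$$
By Step 1, the points which do not lie over $C$ contribute nothing. So $\theta(\operatorname{div}g)=0$, and $\theta$ is defined on $\CH_0(M^\circ_{\mathbb K})$. Finally, $\theta(\eta)=\Omega\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take the direct sum of the triangles of Proposition \ref{light} according to Proposition \ref{blowup}. The numbers $c(n,j,b)$ count the resulting summands with a given $j$ and total twist $b$. Part (2) follows from \eqref{tate groups} and \eqref{cuspidal}. Part (1) follows from Propositions \ref{light}, \ref{cohomology}(1) and \ref{torsion}.

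For (3), let $\iota_a$ negate $p_a$ on $\cU_n$. The divisor of the difference of the Weierstrass $x$-coordinates of two points gives $\iota_a^*=2(\epsilon_a+\epsilon_a')-1$. So $\prod_a\iota_a$ acts by $(-1)^{n-1}$ on the summand of type $(n-1,0)$. But $\prod_a\iota_a$ is isomorphic to the identity of the stack $\cU_n$. For even $n$ this summand is therefore killed by $2$, and $N_n$ is killed by $4$ by Lemma \ref{lifting}. In particular, $H^*(N_{12},\Z)$ is a torsion subgroup of $H^*(\cS_{12},\Z)$. It vanishes by Proposition \ref{light}(3).

Lastly let $n\geq11$, in characteristic zero. On $\cU_n\times\cS_n$, the projector of $N_n$ agrees, up to exterior products of cycles over $\Q$, with $\prod_a(1-\epsilon_a-\epsilon'_a)$ applied to the graph of the birational map. Restrict this to the generic point of the second factor.

For a $\mathbb K$-point $x$ with $p_a\neq p_1$, we have $\epsilon_ax=0$, and $\epsilon_a'x$ is the point obtained by moving $p_a$ to $p_1$. So the projection of $\eta$ to $\CH^n(N_{n,\mathbb K})$ differs from $\eta$, on $\mg{1,n}$, only by a zero-cycle defined over $\Q$. It is nonzero by Lemma \ref{generic point}.
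\end{proof}

\begin{proof}[Proof of Theorem B]
If $n\leq10$ then $\mathbf N_n=0$, so $M(\mgbar{1,n})\cong\TT(A_n)$. Part (1) is then \eqref{tate groups}.

For $a\geq0$, the $\ell$-adic completion of $z^a(\bar\kk,\bullet)$ is $\Z_\ell$ in degree $2a$ \cite{Sus00}. So for $n\leq10$, the group $\CH^i(\mgbar{1,n},m;\Z_\ell)$ is $A_n^{i-m/2}\otimes\Z_\ell$ for even $m$, and zero for odd $m$. For $n\geq11$, the Beilinson--Lichtenbaum theorem \cite{Voe11} shows that $\CH^{11}(\mgbar{1,n},11;\Z_\ell)$ maps onto $H^{11}(\mgbar{1,n,\bar\kk},\Z_\ell)$. This group is nonzero because of the cusp form of weight $12$ \cite{CF06}. This proves (2).

For (3), it suffices to treat $\cX_{14}$, by Proposition \ref{blowup} and because forgetful maps have sections. We first work over $\mathbb C$. Take $j=13$, $b=0$ and $i=7$, so that $q=7$ and $s=1$. By Lemma \ref{covariants},
$$
\dim\bar W_3^T/(\bar W_1^T+F_3)=w_{13}(12)=1.
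$$
Let $v\in\bar W_3^T$ represent the nonzero element. It is a class in $\HH_{13}(\sC L)$. Its image $z\in\HH_{13}(\sC Z)$ is nonzero in $H^{15}(\cX_{14})$, by Proposition \ref{cohomology}(2).

By \eqref{dictionary}, $v$ vanishes in $\HH_{12}(\sC_{<5}P)$. The group $\HH_{13}(\sC_{<6}L)$ injects into this one, by the Wang triangle. So $z$ vanishes in $\HH_{13}(\sC_{<6}Z)$, and lifts to $\HH_{13}(\sC_{\geq6}Z)$. By Lemma \ref{local}(3), it comes from $H_{13}(\cZ')$, where the scheme $\cZ'$ is the union of the polygon strata of dimension at most $7$.

An element of $H_{13}(\cZ')$ is the same as a choice of a character $\chi_O$ on each $7$-dimensional stratum $O$, such that $\sum_O\operatorname{div}\chi_O=0$. This is a higher cycle, defined over $\Z[1/6]$. It gives an element of $\CH^8(\cX_{14},1)$ whose class is the nonzero $2$-torsion element $z$. By Lemma \ref{cells} and smooth proper base change, its class in $H^{15}(\cX_{14,\bar\kk},\Z_2)$ is nonzero for every $\kk$. The cycle map factors through $\CH^8(\cX_{14},1;\Z_2)$, so that group is nonzero.
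\end{proof}

\begin{note}
For $n=3$, Theorem A gives the torsion subgroups $\Z/24$ in degree $2$, $(\Z/24)^4\oplus\Z/12$ in degree $3$, and $(\Z/24)^5\oplus\Z/12$ in all higher degrees. This agrees with the presentation in \cite{Bis24}. The $\Z/12$ is $\Theta(2,s)$, and corresponds to the eleventh relation there.
\end{note}

\begin{note}
Torsion Chow motives are studied in \cite{GO13, Vis21}. Since $N_{12}$ has no cohomology, the proof of Theorem A gives a nonzero torsion zero-cycle on $\mgbar{1,12}$, over its own function field, with zero class in \'etale cohomology for all finite coefficients. Ottem \cite{Ott26} has recently used forms in characteristic two to separate cohomological from Chow decompositions of the diagonal. Sawin \cite{Saw17} used cusp forms modulo $p\geq11$ to study the uniruledness of $\mgbar{1,n}$.
\end{note}

\begin{thebibliography}{IKMZ19}

\bibitem[BDL24]{BDL24} Battistella and Di Lorenzo, \textit{Wall-crossing integral Chow rings of $\mgbar{1,n}$}, arXiv:2402.14644.

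\bibitem[BDL25]{BDL25} Battistella and Di Lorenzo, \textit{Integral Chow rings of modular compactifications of $\mathcal M_{1,n\leq6}$}, arXiv:2505.04587.

\bibitem[Bel98]{Bel98} Belorousski, \textit{Chow rings of moduli spaces of pointed elliptic curves}, PhD thesis, University of Chicago, 1998.

\bibitem[Bis24]{Bis24} Bishop, \textit{The integral Chow ring of $\mgbar{1,3}$}, arXiv:2402.05020.

\bibitem[Bl86]{Bl86} Bloch, \textit{Algebraic cycles and higher $K$-theory}, Adv. Math. 61 (1986).

\bibitem[CL24]{CL24} Canning and H. Larson, \textit{On the Chow and cohomology rings of moduli spaces of stable curves}, J. Eur. Math. Soc. (2024).

\bibitem[CF06]{CF06} Consani and Faber, \textit{On the cusp form motives in genus 1 and level 1}, arXiv:math/0504418.

\bibitem[DP76]{DP76} De Concini and Procesi, \textit{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

\bibitem[Deg08]{Deg08} D\'eglise, \textit{Around the Gysin triangle II}, Doc. Math. 13 (2008).

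\bibitem[DLV21]{DLV21} Di Lorenzo and Vistoli, \textit{Polarized twisted conics and moduli of stable curves of genus two}, preprint, 2021.

\bibitem[EG98]{EG98} Edidin and Graham, \textit{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem[Ful98]{Ful98} Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Get98]{Get98} Getzler, \textit{The semi-classical approximation for modular operads}, Comm. Math. Phys. 194 (1998).

\bibitem[GO13]{GO13} Gorchinskiy and Orlov, \textit{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013).

\bibitem[GM95]{GM95} Greenlees and May, \textit{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995).

\bibitem[Has03]{Has03} Hassett, \textit{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).

\bibitem[IKMZ19]{IKMZ19} Itenberg, Katzarkov, Mikhalkin and Zharkov, \textit{Tropical homology}, Math. Ann. 374 (2019).

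\bibitem[Jan03]{Jan03} Jantzen, \textit{Representations of algebraic groups}, 2nd ed., AMS, 2003.

\bibitem[KM85]{KM85} Katz and Mazur, \textit{Arithmetic moduli of elliptic curves}, Princeton, 1985.

\bibitem[KR21]{KR21} Khan and Ravi, \textit{Generalized cohomology theories for algebraic stacks}, arXiv:2106.15001.

\bibitem[Kun86]{Kun86} Kunz, \textit{K\"ahler differentials}, Vieweg, 1986.

\bibitem[Lar21]{Lar21} E. Larson, \textit{The integral Chow ring of $\overline M_2$}, Algebr. Geom. 8 (2021).

\bibitem[LP19]{LP19} Lekili and Polishchuk, \textit{A modular compactification of $\mg{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. 755 (2019); arXiv:1408.0611.

\bibitem[Li09]{Li09} Li, \textit{Chow motive of Fulton--MacPherson configuration spaces and wonderful compactifications}, Michigan Math. J. 58 (2009).

\bibitem[Lip69]{Lip69} Lipman, \textit{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

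\bibitem[Liu02]{Liu02} Liu, \textit{Algebraic geometry and arithmetic curves}, Oxford, 2002.

\bibitem[MVW06]{MVW06} Mazza, Voevodsky and Weibel, \textit{Lecture notes on motivic cohomology}, AMS, 2006.

\bibitem[Mum72]{Mum72} Mumford, \textit{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. 24 (1972).

\bibitem[New25]{New25} Newman, \textit{The first higher Chow groups of $\mg{1,n}$ for $n\leq4$}, arXiv:2508.20264.

\bibitem[Ott26]{Ott26} Ottem, \textit{A remark on cohomological and Chow decompositions of the diagonal}, arXiv:2611.31152.

\bibitem[Pet14]{Pet14} Petersen, \textit{The structure of the tautological ring in genus one}, Duke Math. J. 163 (2014).

\bibitem[Saw17]{Saw17} Sawin, \textit{$\overline M_{1,n}$ is usually not uniruled in characteristic $p$}, arXiv:1702.04404.

\bibitem[Smy11]{Smy11} Smyth, \textit{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. 147 (2011); arXiv:0808.0177.

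\bibitem[Sus00]{Sus00} Suslin, \textit{Higher Chow groups and \'etale cohomology}, in: Cycles, transfers, and motivic homology theories, Princeton, 2000.

\bibitem[TS26]{TS26} \textit{Tate-stable equivalence of motives}, arXiv:2612.40983.

\bibitem[Tot16]{Tot16} Totaro, \textit{Hypersurfaces that are not stably rational}, J. Amer. Math. Soc. 29 (2016).

\bibitem[Vis21]{Vis21} Vishik, \textit{Torsion motives}, arXiv:2106.11382.

\bibitem[Voe11]{Voe11} Voevodsky, \textit{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).

\end{thebibliography}

\end{document}
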